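# Isotropic decompositions and maximal abelian subgroups

Claude

*Autonomous unpublished manuscript*

### A square-root reduction, a faster exact algorithm, and a Moon–Moser theorem for finite groups

**Abstract.** Bei, Chen, Guan, Qiao and Sun related independent sets and colorings of graphs to isotropic spaces and isotropic decompositions of alternating matrix spaces. We strengthen three of their theorems.

First, over any field, a system of polynomial equations of size $N$ reduces to an isotropic $3$-decomposition problem in dimension $N^{1/2+o(1)}$. In particular, so does $3$-coloring a graph of size $N$. Under the exponential time hypothesis, the exponent $1/2$ is optimal over finite fields, and the problem in dimension $n$ needs time $2^{n^{2-o(1)}}$.

Second, we compute the isotropic decomposition number over $\mathbb F_q$ in time $q^{(3/32+o(1))n^2}$. The previous constant was $5/12$, and reaching $1/4$ was posed as an open problem.

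Third, a finite group whose center has index at most $p^{2k}$, with no prime factor below $p$, has at most $\prod_{i=1}^k(p^i+1)$ maximal abelian subgroups. This is attained for every prime $p$ and every $k$.

## 1 Introduction

### 1.1 Graphs and alternating matrix spaces: known results

**From colorings to decompositions.** Let $\Lambda(n,\mathbb F)$ be the space of $n\times n$ alternating matrices over a field $\mathbb F$. A graph $G$ on $\{1,\dots,n\}$ determines a subspace $\mathcal A_G\le\Lambda(n,\mathbb F)$, with one generator $e_ie_j^t-e_je_i^t$ for each edge $\{i,j\}$. Following Tutte, Lovász [Lov79] used this space to detect perfect matchings. Bei, Chen, Guan, Qiao and Sun [BCGQS19] showed that it also records independent sets and colorings, through the following notions.

**Definition 1.** Let $\mathcal A\le\Lambda(n,\mathbb F)$. A subspace $U\le\mathbb F^n$ is *isotropic* if every form in $\mathcal A$ vanishes on $U\times U$. An *isotropic $c$-decomposition* writes $\mathbb F^n$ as a direct sum of $c$ nonzero isotropic spaces. The least such $c$ is denoted by $\chi(\mathcal A)$, and the largest dimension of an isotropic space by $\alpha(\mathcal A)$.

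**Three theorems.** Our starting points are the following results of [BCGQS19].

1. We have $\alpha(G)=\alpha(\mathcal A_G)$ and $\chi(G)=\chi(\mathcal A_G)$. Hence deciding whether $\chi(\mathcal A)\le3$ is NP-hard (Theorem 3 and Corollary 4 there).
2. Over $\mathbb F_q$, one can compute $\chi(\mathcal A)$ in time $q^{\frac5{12}n^2+O(n)}$ (Theorem 11).
3. Over $\mathbb F_q$ there are at most $q^{\frac16n^2+O(n)}$ maximal isotropic spaces. Hence a $p$-group of class $2$ and exponent $p$, with center of index $p^n$, has at most $p^{\frac16n^2+O(n)}$ maximal abelian subgroups (Theorems 10 and 15).

Under the exponential time hypothesis (ETH), the first result excludes only running times $2^{o(n)}$. The exponent in the second is quadratic in $n$. Our first theorem nearly closes this gap.

### 1.2 A reduction into square-root dimension

A *basic system* over a ring is a list of equations of the forms $x=y+z$, $x=yz$ and $x=a$. Here $x,y,z$ are unknowns, not necessarily distinct, and $a$ is a constant. Polynomial equations given by arithmetic circuits of total size $N$ translate into $O(N)$ basic equations. Over any field, so does the satisfiability of a Boolean circuit of size $N$, because $x=xx$ makes $x$ Boolean.

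**Theorem 2.** *Fix a field $\mathbb F$ and an integer $c\ge3$. From a basic system of $N$ equations over $\mathbb F$, one can construct in polynomial time a space $\mathcal A\le\Lambda(n,\mathbb F)$ with*
$$n\le\sqrt N\cdot2^{O(\sqrt{\log N})},$$
*such that the system has a solution in $\mathbb F$ if and only if $\chi(\mathcal A)\le c$.*

The entries of the constructed matrices are small integers and, up to sign, constants of the system. So no assumption about computing in $\mathbb F$ is needed.

**Corollary 3.**

1. *Fix $\mathbb F$ and $c\ge3$. Then $c$-coloring a graph with $N$ vertices and edges in total reduces in polynomial time to deciding $\chi(\mathcal A)\le c$ in dimension $N^{1/2+o(1)}$.*
2. *Assume ETH and fix $q$. There is a constant $C$ such that $\chi(\mathcal A)\le3$ cannot be decided over $\mathbb F_q$ in time $2^{n^2/2^{C\sqrt{\log n}}}$. Moreover, over $\mathbb F_q$ the dimension in (1) cannot be lowered to $o(\sqrt N)$.*
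3. *Deciding $\chi(\mathcal A)\le3$ is polynomial-time equivalent to the solvability of polynomial systems over $\mathbb F$. For rational inputs, it is $\exists\mathbb R$-complete over $\mathbb R$, equivalent to the Hilbert Nullstellensatz problem over $\mathbb C$, and equivalent to Hilbert's tenth problem for the rationals over $\mathbb Q$.*

A recent preprint [Ope26] announces that the last of these problems is undecidable. Granting this, isotropic $3$-decomposition over $\mathbb Q$ is undecidable too.

Section 3 proves both statements. We store $N$ unknowns in one matrix of size about $\sqrt N$, and simulate entrywise products by few matrix products. The simulation uses Strassen's degeneration of matrix multiplication to a diagonal tensor [Str87], with parameters chosen as in Behrend's construction [Beh46]. What we need in addition is that the encoding and decoding maps are themselves short programs over the matrix ring.

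### 1.3 An exact algorithm that does not list maximal isotropic spaces

The algorithm of [BCGQS19], modeled on Lawler's [Law76], lists the maximal isotropic spaces and fills in a table indexed by all subspaces. That paper asks whether the time can be reduced to $q^{\frac14n^2+O(n)}$, the size of the table. We go below this bound. We also go below the cost of the listing, since one non-degenerate form already has $q^{\frac18n^2+\Theta(n)}$ maximal isotropic spaces.

**Theorem 4.** *Given $\mathcal A\le\Lambda(n,\mathbb F_q)$, one can compute $\chi(\mathcal A)$ and $\alpha(\mathcal A)$, with witnesses, deterministically in time $q^{\frac3{32}n^2+O(n\log n)}$ and space $q^{O(n)}$.*

This is proved in Section 4. The table is replaced by a basis in the exterior algebra, as in the method of representative families [Lov77, FLPS16]. We find that basis by branching until only two forms remain.

### 1.4 A Moon–Moser theorem for finite groups

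Moon and Moser [MM65] found the largest possible number of maximal cliques in a graph. The maximal cliques of the commuting graph of a finite group $G$ are its maximal abelian subgroups. Denote their number by $\nu(G)$.

For $p$-groups, $\nu(G)\equiv1\pmod p$ [IY22]. For general groups, Arvind, Cameron, Ma and Maslova [ACMM23, Section 4.2] note that $\nu(G)\le|G|^{\log_2|G|}$, and that extraspecial groups match this up to a constant in the exponent. We give an exact bound, with no hypothesis on class, exponent or solvability.

**Theorem 5.** *Let $p$ be a prime and $k\ge1$. Let $G$ be a finite group such that $|G:Z(G)|$ is at most $p^{2k}$ and has no prime factor smaller than $p$. Then*
$$\nu(G)\le\prod_{i=1}^k(p^i+1).$$
*Equality holds for the extraspecial groups of order $p^{2k+1}$.*

For $p=2$ the condition on prime factors is empty. Thus every finite group satisfies $\nu(G)\le|G|^{\frac18\log_2|G|+O(1)}$, and the constant $1/8$ is optimal.

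Section 5 contains the proof. We bound from below the probability that a random chain of centralizers ends at a given subgroup, in the spirit of Knuth's estimate for search trees [Knu75]. One step adapts Wood's branching at a vertex of least degree [Woo11], which [BCGQS19] also uses.

### 1.5 Outlook

**Open problems.**

1. Can the factor $2^{O(\sqrt{\log N})}$ in Theorem 2 be removed? We have not obtained the lower bound $2^{\Omega(n^2)}$ that this would give. Nor do we claim that $3/32$ is optimal.
2. Does computing $\alpha(\mathcal A)$ over a finite field also need time $2^{n^{2-o(1)}}$? Our reduction concerns only $\chi$.
3. What is the maximum of $\nu(G)$ when the bound on $|G:Z(G)|$ is not an even power of $p$?

**Organization.** Section 2 fixes notation and quotes the results we use. Sections 3, 4 and 5 can be read independently.

## 2 Preliminaries

**Notation.** We write $\mathrm M(R,\mathbb F)$ for the ring of $R\times R$ matrices, $E_{a,b}$ for the matrix units, and $P\circ Q$ for the entrywise product. Logarithms are to base $2$.

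**On alternating matrix spaces.** Put $V=\mathbb F^n$. A basis $A_1,\dots,A_m$ of $\mathcal A$ defines the map $\phi(u,v)=(u^tA_iv)_i\in\mathbb F^m$. For $S\subseteq V$, let $S^\perp=\{v:\phi(S,v)=0\}$. A subspace $U$ is maximal isotropic exactly when $U=U^\perp$. The space of forms obtained by restriction to $W\le V$ is $\mathcal A|_W$. Since subspaces of isotropic spaces are isotropic, $\chi(\mathcal A)\le c$ holds exactly when $V$ is a sum of $c$ isotropic spaces.

**Quoted results.**

- *Routing* [Ben65, Wak68]. Every permutation of $\{0,1\}^L$ is a product of $2L-1$ permutations, each of which alters only one fixed coordinate. The factors can be found in time $2^{O(L)}$.
- *Sparsification* [IPZ01]. Under ETH, neither 3-SAT with $N$ clauses nor $c$-coloring with $N$ vertices and edges, for fixed $c\ge3$, can be solved in time $2^{o(N)}$.
- *Pairs of forms* [Sch76]. Every pair of alternating forms is isometric to a pair $\left(\begin{smallmatrix}0&B_i\\-B_i^t&0\end{smallmatrix}\right)$, $i=1,2$, where $B_1$ and $B_2$ are rectangular matrices of the same size.
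- *Permutation groups* [Ser03]. Membership in a permutation group given by generators can be tested in deterministic polynomial time.

## 3 Proof of Theorem 2

We first replace many scalar equations by few matrix equations. We then express these by alternating forms.

### 3.1 Entrywise products and permutations of entries

Let $k$ be the least integer with $4^{k^2}\ge3N$. Put $s=2^k$ and $R=(2s)^k$. Then
$$k=O(\sqrt{\log N}),\qquad \sqrt N\le R\le\sqrt{3N}\cdot2^{3k}.\tag{1}$$

Identify $\mathrm M(R,\mathbb F)$ with $\mathrm M(2s,\mathbb F)^{\otimes k}$, so that rows and columns are indexed by $\{0,\dots,2s-1\}^k$. A position is *inner* if both indices lie in $\{0,\dots,s-1\}^k$. There are $4^{k^2}$ inner positions. A matrix is *inner* if it vanishes at all other positions.

A *program* is a straight-line program over $\mathrm M(R,\mathbb F)$. Each step is a constant matrix, or a sum or matrix product of inputs and earlier results. All the programs below can be written down in time polynomial in $N$.

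**Lemma 6.** *A program of length $O(k^2s^4)$ computes $P\circ Q$ from inner matrices $P,Q$.*

*Proof.* Let $z$ be an indeterminate. Define three $\mathbb F[z^{\pm1}]$-linear maps on $\mathrm M(2s,\mathbb F[z^{\pm1}])$ by
$$f(X)=\sum_{a,b}z^{b^2}E_{a,a}XE_{b,a+b},\qquad
g(X)=\sum_{a,b}z^{-2ab-b^2}E_{a+b,a}XE_{b,b},$$
$$h(X)=\sum_{a,b}z^{2ab}E_{a,a}XE_{b,b},$$
where $0\le a,b<s$. With indices now ranging over $\{0,\dots,s-1\}^k$, we have
$$f^{\otimes k}(P)=\sum_{a,b'}z^{\|b'\|^2}P_{a,b'}E_{a,a+b'},\qquad
g^{\otimes k}(Q)=\sum_{a',b}z^{-2a'\cdot b-\|b\|^2}Q_{a',b}E_{a'+b,b}.$$
The matrix $H=h^{\otimes k}\big(f^{\otimes k}(P)\,g^{\otimes k}(Q)\big)$ is inner. Its $(a,b)$ entry is
$$\sum_{a',b':\ a+b'=a'+b}z^{\|b'\|^2-\|b\|^2+2(a-a')\cdot b}P_{a,b'}Q_{a',b}.$$
Since $a-a'=b-b'$, the exponent is the integer $\|b-b'\|^2$. It is zero only when $b'=b$ and $a'=a$. Hence the coefficient of $z^0$ in $H$ is $P\circ Q$.

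To compute $H$, apply $f$, $g$ and $h$ to one tensor factor at a time. All exponents that occur have absolute value $O(ks^2)$. We can therefore store each intermediate result as a list of $O(ks^2)$ matrices over $\mathbb F$. Each of the $3k$ applications takes $O(s^2)$ steps per stored matrix. The one product of Laurent polynomials takes $O(k^2s^4)$ steps. ∎

**Lemma 7.** *For any permutation $\pi$ of the inner positions, a program of length $O(k^4s^4)$ computes the permuted matrix $\pi X$ from an inner matrix $X$.*

*Proof.* Write inner positions as binary strings of length $2k^2$. By routing, $\pi$ is a product of $O(k^2)$ permutations that each alter one fixed bit.

Consider one such factor. Let $X'$ be obtained from $X$ by flipping that bit in every inner position. This permutes either rows or columns, so it is one multiplication by a constant matrix. The factor sends $X$ to $M\circ X+M'\circ X'$ for suitable constant inner $0/1$ matrices $M,M'$. Now apply Lemma 6. ∎

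### 3.2 From scalar equations to matrix equations

**Proposition 8.** *From a basic system of $N$ equations over $\mathbb F$, one can construct a basic system of $2^{O(k)}$ equations over $\mathrm M(R,\mathbb F)$ that is solvable if and only if the first system is.*

*Proof.* Write the $i$th equation as
$$x_i=\epsilon_iy_iz_i+\epsilon_i'(y_i+z_i)+a_i,\qquad \epsilon_i,\epsilon'_i\in\{0,1\},$$
where $x_i,y_i,z_i$ are among the unknowns. Assign the $3N$ occurrences of unknowns to distinct inner positions. Let $\pi$ cyclically permute the occurrences of each unknown and fix the unused positions. An inner matrix $X$ satisfies $X=\pi X$ exactly when it gives the same value to all occurrences of each unknown.

Choose permutations $\pi_1,\pi_2,\pi_3$ which, for every $i$, move the occurrence $x_i$, $y_i$ or $z_i$, respectively, to the $i$th inner position. Let $M_0,M_1,M_2,M_3$ have entries $1,\epsilon_i,\epsilon_i',a_i$ at that position, for $i\le N$, and zeros elsewhere. Let $E$ be the diagonal projection onto the indices in $\{0,\dots,s-1\}^k$. The given system is solvable exactly when some $X$ satisfies
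$$X=EXE,\qquad X=\pi X,$$
$$M_0\circ\pi_1X=M_1\circ\pi_2X\circ\pi_3X+M_2\circ(\pi_2X+\pi_3X)+M_3.$$

The first equation says that $X$ is inner. For such $X$, Lemmas 6 and 7 compute all these expressions in $O(k^4s^4)=2^{O(k)}$ steps. Introduce a new unknown for each step, and write an equality $Y=Y'$ as $Y=Y'+0$. ∎

### 3.3 From matrix equations to isotropic spaces

Let $Z_1,\dots,Z_v$ be the unknowns of the matrix system, so $v=2^{O(k)}$. Let $W=D\oplus K_1\oplus K_2$ have the following blocks of coordinates, each regarded as a linear map $W\to\mathbb F^R$:
$$d_0,d_1,d_2\ \text{ on }D,\qquad x_i,x_i'\ \text{ on }K_1,\qquad y_i\ \text{ on }K_2\qquad(1\le i\le v).$$
For linear maps $\lambda,\mu:W\to\mathbb F^R$, define the alternating form
$$[\lambda,\mu](w,w')=\lambda(w)^t\mu(w')-\lambda(w')^t\mu(w).$$
It satisfies
$$[\lambda,\mu]=-[\mu,\lambda],\qquad[\lambda,M\mu]=[M^t\lambda,\mu].\tag{2}$$

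Let $\mathcal B$ be spanned by the following forms:

- (a) $[d_0,x_i]+[d_1,x_i']$, for each $i$;
- (b) $[x_i,d_2]-[d_1,y_i]$, for each $i$;
- (c) $[d_1,y_i]-[x_j,y_l]$, for each equation $Z_i=Z_jZ_l$;
- (d) $[d_1,y_i-y_j-y_l]$, for each equation $Z_i=Z_j+Z_l$;
- (e) $[d_1,y_i-Md_2]$, for each equation $Z_i=M$.

Each term vanishes on $K_1$ and on $K_2$, so both are isotropic for $\mathcal B$.

**Lemma 9.** *The matrix system is solvable if and only if some isotropic space of $\mathcal B$ projects onto $D$.*

*Proof.* Given a solution, consider the subspace defined by
$$x_i=Z_i^td_1,\qquad x_i'=Z_id_0,\qquad y_i=Z_id_2.$$
It projects isomorphically onto $D$. By (2) and the matrix equations, all the forms (a)–(e) vanish on it.

Conversely, let $U$ be isotropic and project onto $D$. Choose linear maps $\sigma_0,\sigma_1,\sigma_2:\mathbb F^R\to U$ with $d_a\sigma_b=\delta_{ab}I$. Evaluating (a) on pairs $(\sigma_0\xi,\sigma_2\eta)$ gives $x_i\sigma_2=0$. Hence, for $\lambda\in\{d_1,x_1,\dots,x_v\}$,
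$$[\lambda,\mu](\sigma_1\xi,\sigma_2\eta)=\xi^t(\lambda\sigma_1)^t(\mu\sigma_2)\eta.$$
Put $Z_i=y_i\sigma_2$. Then (b) gives $(x_i\sigma_1)^t=Z_i$, and (c)–(e) give the matrix equations. ∎

### 3.4 Forcing one part to project onto $D$

*Proof of Theorem 2.* Let $V=\mathbb F^{c-1}\oplus W$, and let $\theta_1,\dots,\theta_{c-1}$ be the coordinates on the first summand. Let $\mathcal A$ be spanned by the pullback of $\mathcal B$ and by all forms $\theta_a\wedge\lambda$, where $\lambda$ is a scalar coordinate of $\mathbb F^{c-1}\oplus D$. The dimension is $n=c-1+3(v+1)R$, which has the required size by (1).

Suppose the system is solvable. Let $U\le W$ be the isotropic complement of $K_1\oplus K_2$ constructed in Lemma 9. Then
$$U,\quad\langle e_1\rangle\oplus K_1,\quad\langle e_2\rangle\oplus K_2,\quad\langle e_3\rangle,\ \dots,\ \langle e_{c-1}\rangle$$
is an isotropic $c$-decomposition. Indeed, every $\theta_a$ vanishes on $U$, and each other part has a one-dimensional image in $\mathbb F^{c-1}\oplus D$.

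Conversely, take an isotropic decomposition with at most $c$ parts. Call a part *thin* if some $\theta_a$ is nonzero on it. On a thin part, the forms $\theta_a\wedge\lambda$ force every $\lambda$ to be a multiple of $\theta_a$. So its image in $\mathbb F^{c-1}\oplus D$ is a line.

At least $c-1$ parts are thin, because the parts together project onto $\mathbb F^{c-1}$. Since $\dim D>1$, no $c$ lines span $\mathbb F^{c-1}\oplus D$. Therefore exactly $c-1$ parts are thin, and there is one further part. It lies in $W$, and its image has dimension at least $\dim D$, so it projects onto $D$. Lemma 9 and Proposition 8 finish the proof. ∎

*Proof of Corollary 3.* A proper $c$-coloring is recognized by a Boolean circuit of size $O(N)$. This gives (1).

For (2), apply Theorem 2 to 3-SAT with $N$ clauses. We get $N\le n^2\le N2^{O(\sqrt{\log N})}$, so $n^2/2^{C\sqrt{\log n}}=o(N)$ for large $C$. Now use sparsification. A reduction into dimension $o(\sqrt N)$ would also contradict sparsification, since exhaustive search takes time $2^{O(n^2)}$.

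For (3), one direction is Theorem 2. For the other, $\chi(\mathcal A)\le3$ holds exactly when there are matrices $X_1,X_2,X_3$ with $X_1+X_2+X_3=I$ and $X_j^tA_iX_j=0$ for all $i,j$. ∎

## 4 Proof of Theorem 4

### 4.1 A basis in the exterior algebra

Let $V=\mathbb F_q^n$. For $U\le V$, let $[U]\in\bigwedge V$ be the wedge product of a basis of $U$, with $[0]=1$. It is defined up to a nonzero scalar. Put
$$L(\mathcal A)=\operatorname{span}\{[U]:U\text{ isotropic}\}.$$
A *representative family* is a list of isotropic spaces $U$ whose vectors $[U]$ form a basis of $L(\mathcal A)$. It has at most $2^n$ members.

**Lemma 10.** *From a representative family one can compute $\alpha(\mathcal A)$ and $\chi(\mathcal A)$, with witnesses, in time $q^{O(n)}$.*

*Proof.* The vectors $[U]$ are homogeneous, so the family contains a space of dimension $\alpha(\mathcal A)$.

Let $L_c$ be spanned by the products $[U_1]\wedge\dots\wedge[U_c]$ with all $U_i$ isotropic. Such a product is nonzero of degree $n$ exactly when $V=\bigoplus U_i$. So $\chi(\mathcal A)$ is the least $c$ for which $L_c$ is nonzero in degree $n$.

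Maintain a basis of $L_c$ consisting of such products. To pass to $L_{c+1}$, multiply it by the given basis of $L(\mathcal A)$, and select a basis from these at most $4^n$ products. ∎

### 4.2 Spaces spanned by two forms

We classify all pairs of forms one dimension at a time. The procedure is of the kind used in isomorph-free generation [McK98].

**Lemma 11.** *For a pair of alternating forms on $\mathbb F_q^j$, $j\le n$, a representative family can be computed in time $q^{O(n)}$.*

*Proof.* By Scharlau's theorem, the isometry class of a pair is determined by the equivalence class of a pencil $(B_1,B_2)$. Kronecker's normal form describes the latter by three partitions of integers at most $n$, and by the similarity class of a matrix of size at most $n$. So there are $q^{O(n)}$ isometry classes.

For $j=0,1,\dots,n$ we compute:

- a set $\mathcal R_j$ containing one pair on $\mathbb F_q^j$ from each class;
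- at most $n^2\log q$ generators for the isometry group of each member of $\mathcal R_j$;
- an isometry to a member of $\mathcal R_j$ from each pair in $\mathcal E_j$, the set of pairs whose restriction to $\mathbb F_q^{j-1}$ belongs to $\mathcal R_{j-1}$.

The case $j=0$ is trivial, and $|\mathcal E_j|=q^{2(j-1)}|\mathcal R_{j-1}|=q^{O(n)}$. These data carry any pair to its representative in time $q^{O(n)}$: treat its restriction to $\mathbb F_q^{j-1}$ recursively, and then look up the resulting member of $\mathcal E_j$.

Suppose the levels below $j$ are known. Form a graph on $\mathcal E_j$ with two kinds of arcs leaving each pair $\tau$, labeled by isometries.

1. For each hyperplane $H$ and each vector $v\notin H$, take an isometry from $\tau|_H$ to its representative on $\mathbb F_q^{j-1}$. Extend it by $v\mapsto e_j$.
2. Take each stored generator of the isometry group of $\tau|_{\mathbb F_q^{j-1}}$. Extend it by $e_j\mapsto e_j$.

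Every isometry $f$ between members of $\mathcal E_j$ is the product of the labels on a walk. To see this, let $g$ be the arc of the first kind for $H=f^{-1}(\mathbb F_q^{j-1})$ and $v=f^{-1}(e_j)$. Then $fg^{-1}$ fixes $e_j$ and restricts to an isometry between two members of $\mathcal R_{j-1}$. These members must coincide, so $fg^{-1}$ is a product of arcs of the second kind.

The components of the graph are therefore the isometry classes. Choose a root in each. A spanning forest gives an isometry $t_\tau$ from each $\tau$ to its root. The elements $t_{\tau'}gt_\tau^{-1}$, for the arcs $g:\tau\to\tau'$ of a component, generate the isometry group of its root.

Run through these elements, and keep one only if it is outside the group generated by those already kept. This is a membership test in a permutation group on $q^j$ points. At most $\log|\mathrm{GL}(j,q)|\le n^2\log q$ elements are kept. Level $j$ is thus computed in time $q^{O(n)}$.

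Finally, for $\sigma\in\mathcal R_j$, the space $L(\sigma)$ is spanned by the spaces $L(\sigma|_H)$ over all hyperplanes $H$, together with $[\mathbb F_q^j]$ if both forms are zero. Transport representative families from level $j-1$ to these hyperplanes, and select a basis. This gives a family for every representative, and hence for every pair. ∎

### 4.3 Branching down to two forms

The second case of the next proof uses a triangular minor, as in the study of matrix spaces of bounded rank [Fla62].

**Lemma 12.** *In time $q^{\frac3{32}n^2+O(n\log n)}$ and polynomial space, one can list subspaces $W\le V$ with $\dim\mathcal A|_W\le2$, such that every isotropic space is contained in one of them.*

*Proof.* We describe a procedure that makes guesses. The algorithm tries all guesses depth first, and abandons a branch when a dimension bound stated below fails. It suffices to show that each maximal isotropic space $U$ is covered by some branch.

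Guess a coordinate subspace $C$ complementary to $U$. There are at most $2^n$ choices. Put $e=\dim C$ and $d=n-e$. Then $U$ has a basis $b_1,\dots,b_d$ that is congruent modulo $C$ to the remaining standard basis vectors.

We maintain a subspace $V'\supseteq U$, initially $V$, and put $e'=\dim(V'\cap C)$. On the correct branch, $e'=\dim V'/U$. To *probe* a set $S\subseteq\{1,\dots,d\}$ is to guess the vector $u=\sum_{i\in S}b_i$ and replace $V'$ by $V'\cap u^\perp$. Since $u$ lies in $V'$ and in a known coset of $C$, there are at most $q^{e'}$ candidates.

*Case 1: $e\ge3n/4$.* We probe all singletons, guessing their order. Suppose $j$ of them remain. Together they reduce $V'$ to $U^\perp=U$, so one of them reduces $e'$ by at least $e'/j$. We may therefore require that $e'\le ej/d$ whenever $j$ remain. At the end we output $V'=U$. The number of branches is at most
$$d!\prod_{j=1}^dq^{ej/d}=d!\,q^{e(d+1)/2},$$
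and $ed/2\le3n^2/32$ in this case.

*Case 2: $e<3n/4$.* As long as some set of size at most $3$ has a probe that reduces $e'$ by at least $3$, guess such a set and probe it. We also guess when to stop. The number of branches is at most
$$n^{O(n)}q^{e+(e-3)+(e-6)+\cdots}\le n^{O(n)}q^{e^2/6+e},$$
and $e^2/6\le3n^2/32$.

After stopping, consider a longest sequence $(u_1,v_1),\dots,(u_j,v_j)$, with $j\le3$, such that
$$u_i\in\{b_1,\dots,b_d\},\qquad v_i\in V'\cap\{u_1,\dots,u_{i-1}\}^\perp,$$
and the vectors $t_i=\phi(u_i,v_i)$ are linearly independent. The $u_i$ are necessarily distinct.

We claim that $j\le2$. Otherwise put $u=\xi_1u_1+\xi_2u_2+\xi_3u_3$. The vector $\phi(u,v_l)$ involves only the $\xi_i$ with $i\ge l$. So the coefficient of $\xi_1\xi_2\xi_3$ in the cubic
$$\phi(u,v_1)\wedge\phi(u,v_2)\wedge\phi(u,v_3)$$
is $t_1\wedge t_2\wedge t_3\ne0$. This coefficient is an alternating sum of the values of the cubic on $\{0,1\}^3$. Hence some sum $u$ of at most three of the $b_i$ has $\dim\phi(u,V')\ge3$, contrary to the stopping rule.

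Guess the sequence, among $q^{O(n)}$ possibilities. Put $V''=V'\cap\{u_1,\dots,u_j\}^\perp$ and $T=\langle t_1,\dots,t_j\rangle$, and output
$$W=\{w\in V'':\phi(w,V'')\subseteq T\}.$$
Since the sequence cannot be extended, every $b_i$ lies in $W$. Since $\phi(W,W)\subseteq T$, we have $\dim\mathcal A|_W\le2$. ∎

*Proof of Theorem 4.* We have $L(\mathcal A)=\sum_WL(\mathcal A|_W)$, with $W$ running over the list from Lemma 12. As each $W$ is produced, apply Lemma 11, merge its family into the current one, and reduce to a basis. This costs $q^{O(n)}$ for each $W$. Then apply Lemma 10. ∎

## 5 Proof of Theorem 5

Fix $p$, and put
$$S_j=\prod_{i=1}^j(p^i+1),\qquad T_j=\prod_{i=1}^j(1-p^{-i})^{-1},\qquad\rho=\frac{p^2-1}{p^2-2}\le\frac32.$$
Since $\prod_{i\le j}(1-p^{-2i})\ge1-\sum_{i\ge1}p^{-2i}=1/\rho$, we have
$$T_j\,p^{j(j+1)/2}\le\rho S_j.\tag{3}$$

The maximal abelian subgroups of an extraspecial group of order $p^{2k+1}$ correspond to the $S_k$ Lagrangian subspaces of $\mathbb F_p^{2k}$. So only the upper bound needs proof.

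Throughout, $Z=Z(G)$, and $|G:Z|$ has no prime factor below $p$. This condition passes to subgroups containing $Z$. For a maximal abelian subgroup $A=C_G(A)$, let $I=|G:A|$, and let $d$ be the number of prime factors of $|A:Z|$, counted with multiplicity. Thus $|A:Z|\ge p^d$, and $d\ge1$ if $G$ is nonabelian.

### 5.1 A random chain of centralizers

Put $G_0=G$. Choose $g_i$ uniformly from $G_{i-1}$, and put $G_i=C_{G_{i-1}}(g_i)$. Let $1/w_G(A)$ be the probability that the chain reaches $A$. A chain that reaches $A$ stays there, so
$$\sum_A\frac1{w_G(A)}\le1.\tag{4}$$
In particular, at most $M$ maximal abelian subgroups have $w_G(A)\le M$.

If $G$ is nonabelian, conditioning on the first noncentral choice gives
$$\frac1{w_G(A)}=\frac1{|G|-|Z|}\sum_{a\in A\setminus Z}\frac1{w_{C_G(a)}(A)}.\tag{5}$$
Hence, if $Z\le B<A$ and $w_{C_G(a)}(A)\le M$ for every $a\in A\setminus B$, then
$$w_G(A)\le\frac{IM}{1-|A:B|^{-1}}.\tag{6}$$

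**Lemma 13.** *We have $w_G(A)\le T_d\,I^{(d+1)/2}$.*

*Proof.* The case $d=0$ is trivial. Let $\Omega\subseteq A^d$ consist of the tuples that generate $A$ modulo $Z$. Then $|\Omega|\ge|A|^d/T_d$. Indeed, the first entry is nontrivial modulo $Z$ with probability at least $1-p^{-d}$. The quotient by it has at most $d-1$ prime factors, and we continue by induction.

For a uniformly random tuple $(a_1,\dots,a_d)\in\Omega$, put $I_i=|C_G(a_1,\dots,a_i):A|$ and $f(i)=\mathbb E\log I_i$. The chain makes these first $d$ choices with probability $\prod_{i<d}(|A|I_i)^{-1}$, and it then reaches $A$. By Jensen's inequality,
$$\frac1{w_G(A)}\ge\frac1{T_d}\,\mathbb E\prod_{i=0}^{d-1}I_i^{-1}\ge\frac1{T_d}\,2^{-f(0)-\dots-f(d-1)}.$$

The ratio $I_i/I_{i+1}$ is the size of the orbit of $a_{i+1}$ under conjugation by $C_G(a_1,\dots,a_i)$. It is at most the size of the orbit under $C_G(a_2,\dots,a_i)$. Since $\Omega$ is invariant under permuting coordinates, it follows that
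$$f(i)-f(i+1)\le f(i-1)-f(i).$$
Thus $f$ is convex, with $f(0)=\log I$ and $f(d)=0$. Summing $f(i)\le(1-i/d)\log I$ proves the lemma. ∎

**Lemma 14.**

1. *If $I\le p^j$, then $w_G(A)\le S_j$.*
2. *If $j\ge1$, $1\le\lambda\le p$ and $I\le p^{2j-d}/\lambda$, then $w_G(A)\le\rho\lambda^{-j/2}S_j$.*
3. *If $I\le p^{2j-d}$ and $d\le j-2$, then $w_G(A)\le S_j$.*
4. *If $d=1$, then $w_G(A)\le(|G:Z|-1)/(p-1)$.*

*Proof.* For part 1 we use induction on $j$, and may assume that $G$ is nonabelian. If $|A:Z|\ge I$, then
$$\frac{|G|-|Z|}{|A|-|Z|}=I+\frac{I-1}{|A:Z|-1}\le p^j+1.$$
Every $a\in A\setminus Z$ has $|C_G(a):A|\le p^{j-1}$, so (5) gives the claim. Otherwise $1\le d\le j-1$. Lemma 13 and (3) then give $w_G(A)\le T_jp^{j^2/2}\le\rho p^{-j/2}S_j\le S_j$.

For parts 2 and 3, put $F(d)=T_dp^{(2j-d)(d+1)/2}$. Then
$$F(d)/F(d-1)=p^{j-d}/(1-p^{-d}).$$
Hence $F(d)\le F(j)\le\rho S_j$ for all $d$, and $F(d)\le p^{-(j-1-d)}F(j)$ for $d\le j-1$. Both parts now follow from Lemma 13, which gives $w_G(A)\le F(d)\lambda^{-(d+1)/2}$. For part 3 take $\lambda=1$.

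For part 4, every $a\in A\setminus Z$ has $C_G(a)=A$. Apply (5). ∎

Suppose $|G:Z|\le p^{2k}$. Each $A$ has $I\le p^k$ or $d\le k-1$. Since $S_2=(p^4-1)/(p-1)$, parts 1 and 4, with (4), prove Theorem 5 for $k\le2$. In the same way,
$$|G:Z|\le p^3\quad\Longrightarrow\quad w_G(A)\le p^2+p+1\ \text{ for all }A.\tag{7}$$

### 5.2 When $G/Z$ is a $p$-group and $k\ge4$

Define the *degree* $\delta(g)$ by $|G:C_G(g)|=p^{\delta(g)}$. Let $B$ be generated by $Z$ and the elements of $A$ of degree $1$. At most $\log_p|B:Z|$ of these elements are needed, so
$$|G:C_G(B)|\le|B:Z|.\tag{8}$$
In particular, $B<A$ whenever $I>|A:Z|$. Every element of $A\setminus B$ has degree at least $2$.

We first note that, in any group whose central quotient is a $p$-group,
$$I\le p^{k-1},\ \ d\le k-2\quad\Longrightarrow\quad w_G(A)\le\frac{p^k}{p-1}S_{k-3}.\tag{9}$$
If $I\le p^{k-2}$, this follows from Lemma 14(1). If $I=p^{k-1}$, then $B<A$, and each $a\in A\setminus B$ has $|C_G(a):A|\le p^{k-3}$. Now use (6) and Lemma 14(1).

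Let $|G:Z|\le p^{2k}$. By parts 1 and 3 of Lemma 14, $w_G(A)\le S_k$ unless
$$d=k-1\quad\text{and}\quad I=p^{k+1}.\tag{10}$$
Assume (10), so that $B<A$.

If $|A:B|=p$, then $A=C_G(B)\cap C_G(a)$ for every $a\in A\setminus B$. By (8), $k+1\le k-2+\delta(a)$, so $\delta(a)\ge3$. Then (6) and Lemma 14(1) give $w_G(A)\le2p^{k+1}S_{k-2}\le S_k$.

If $|A:B|\ge p^2$, apply (9) to $C_G(a)$ for each $a\in A\setminus B$. This is allowed because the center of $C_G(a)$ contains both $Z$ and $a$. By (6),
$$w_G(A)\le\frac{p^{k+1}}{1-p^{-2}}\cdot\frac{p^k}{p-1}S_{k-3}\le\frac83p^{2k}S_{k-3}.$$
We have $S_k/S_{k-3}>p^{3k-3}\ge3p^{2k}$ unless $(p,k)=(2,4)$. In that case $S_4/S_1=765>\frac83\cdot2^8$.

Thus $w_G(A)\le S_k$ for every $A$, and (4) gives $\nu(G)\le S_k$.

### 5.3 When $G/Z$ is a $p$-group and $k=3$

As above, we are done unless some $A$ satisfies (10). So assume $|G:Z|=p^6$. We use a discharging argument on the cosets of $Z$. Degrees and commutation depend only on these cosets.

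Put $m=p^2+p+1$. A noncentral element $g$ lies in exactly $\mu(g)=\nu(C_G(g))$ maximal abelian subgroups. The center of $C_G(g)$ has index at most $p^{5-\delta(g)}$ in $C_G(g)$. So the cases $k\le2$ and (7) give
$$\mu(g)\le\begin{cases}S_2&\text{if }\delta(g)=1,\\ m&\text{if }\delta(g)=2,\\ p+1&\text{if }\delta(g)\ge3.\end{cases}\tag{11}$$
Note also that $g,g^2,\dots,g^{p-1}$ lie in distinct cosets and have the same centralizer.

**Some element has degree $1$.** Let $H$ be its centralizer. At most $S_2$ maximal abelian subgroups lie in $H$. Every other $A$ distributes a charge of $p-1$ among the $(p-1)p^{d-1}$ cosets in $A\setminus H$, as follows.

- If some $h\in A\setminus H$ has degree at least $3$, choose one, and give $1$ to each of $hZ,\dots,h^{p-1}Z$.
- Otherwise give $p^{1-d}$ to every coset in $A\setminus H$.

If $d=1$, every element of $A\setminus Z$ has degree $5$, so the first rule applies. It also applies if $d=2$ and some $g\in A\setminus H$ has degree $1$. Indeed, $\langle g,Z\rangle$ and $A\cap H$ are then proper subgroups of $A$, so some $h\in A$ lies in neither. From $A=\langle g,h,Z\rangle$ we get $4\le\delta(g)+\delta(h)$.

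By (11), a coset of degree $1$, $2$, or at least $3$ therefore receives at most $S_2/p^2$, $m/p$, or $p+1$, respectively. The first of these numbers is the largest. There are $(p-1)p^5$ cosets outside $H$, so at most $p^3S_2$ subgroups distribute charge. Hence $\nu(G)\le(p^3+1)S_2=S_3$.

**No element has degree $1$.** Call $g$ *full* if $\delta(g)=2$ and $\mu(g)=m$.

**Claim 15.** *A full element $g$ commutes with an element of degree at least $3$.*

*Proof.* Put $C=C_G(g)$ and $Y=Z(C)$. By (4) and (7), every maximal abelian subgroup $A$ of $C$ has $w_C(A)=m$. Lemma 14(1) then forces $|C:A|>p$. Since $|C:Z|=p^4$, we get
$$|C:A|=p^2,\qquad|A:Y|=|Y:Z|=p.$$
So every $h\in C\setminus Y$ has $C_C(h)=\langle h,Y\rangle$, and its class $h^C$ has size $p^2$.

Suppose the claim fails. Then $h^G=h^C$ for all $h\in C\setminus Y$. These elements generate $C$, so $C$ and $Y$ are normal in $G$. The normal subgroup $Y/Z$ has order $p$, so it is central in $G/Z$. Therefore $y\mapsto[g,y]=g^{-1}g^y$ is a homomorphism $G\to Z$ with kernel $C$. Its image $T$ has order $p^2$, and it has exponent $p$ because $g^p\in Z$.

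For $h\in C\setminus Y$, the equality $h^G=h^C$ gives $G=C_G(h)C$. So $C_G(h)$ maps onto $T$. Conjugating $hg$ by $C_G(h)$ shows that $hgT\subseteq(hg)^G$, and both sets have size $p^2$. As $h\mapsto hg$ permutes $C\setminus Y$, we conclude that $[C,C]\le T$.

It follows that $C/Y\cong\mathbb F_p^3$, and commutation defines a linear map $\bigwedge^2\mathbb F_p^3\to T\cong\mathbb F_p^2$. This map has a nonzero kernel, and every element of $\bigwedge^2\mathbb F_p^3$ is decomposable. So two elements of $C$ that are independent modulo $Y$ commute. This contradicts $C_C(h)=\langle h,Y\rangle$. ∎

Let $a$ be the number of full cosets, and $b$ the number of cosets of degree at least $3$. By Claim 15, each of the former commutes with at least $p-1$ of the latter. A coset $hZ$ of degree at least $3$ commutes with at most $p^3$ cosets, among which $Z,hZ,\dots,h^{p-1}Z$ are not full. Hence $(p-1)a\le(p^3-p)b$, that is,
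$$a\le p(p+1)b.\tag{12}$$

Now let each $A$ spread a charge of $p-1$ evenly over the nontrivial cosets in $A$. If $d=1$, these cosets have degree $5$, lie in no other maximal abelian subgroup, and receive $1$ each. If $d\ge2$, each receives at most $1/(p+1)$ from $A$. Put $\beta=p+1/m$. By (11), the total received is at most
$$\begin{cases}
\dfrac m{p+1}=\beta+\dfrac{p^2}{(p+1)m}&\text{for a full coset},\\[2mm]
p<\beta&\text{for any other coset of degree }2,\\[1mm]
1=\beta-\dfrac{p^3}m&\text{for a coset of degree at least }3.
\end{cases}$$
By (12), the average over the nontrivial cosets is at most $\beta$. Therefore $(p-1)\nu(G)\le(p^6-1)\beta=(p-1)S_3$.

Theorem 5 is now proved whenever $G/Z$ is a $p$-group.

### 5.4 When $G/Z$ is not a $p$-group

We may assume $k\ge3$. Write $\nu(G)=\nu_1+\nu_2$, where $\nu_1$ counts the $A$ for which $A/Z$ is a $p$-group.

**Bounding $\nu_1$.** Let $P/Z$ be a Sylow $p$-subgroup of $G/Z$, of order $p^\ell$. Since $|G:P|>p$, we have $\ell\le2k-2$. If $\ell=0$, then $\nu_1=0$. Otherwise put $j=\lceil\ell/2\rceil$, so $1\le j\le k-1$. We have
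$$\nu(P)\le\tfrac98p^{\ell-2j}S_j.$$
For even $\ell$ this follows from the case already proved. For $\ell=1$ the group $P$ is abelian, and for $\ell=3$ we use (7). For odd $\ell\ge5$, use Lemma 14(2) in $P$ with $\lambda=p$, noting that $\rho p^{-1/2}<9/8$.

Every subgroup counted by $\nu_1$ is maximal abelian in a conjugate of $P$. Hence
$$\nu_1\le|G:P|\,\nu(P)\le\tfrac98p^{2(k-j)}S_j\le\tfrac98p^2S_{k-1}\le\tfrac98p^{2-k}S_k.$$

**Bounding $\nu_2$.** Put $\lambda=3/2$ if $p=2$, and $\lambda=1+2/p$ otherwise. If $A/Z$ is not a $p$-group, then $|A:Z|\ge\lambda p^d$. Lemma 14(2) and (4) give $\nu_2\le\rho\lambda^{-k/2}S_k$. Altogether,
$$\nu(G)/S_k\le\rho\lambda^{-k/2}+\tfrac98p^{2-k}.\tag{13}$$

For odd $p$, put $x=1/p\le1/3$. Then $\rho\le1+\frac37x$. Also $(1+2x)^{-3/2}\le1-\frac85x$, by convexity and a check at $x=0$ and $x=1/3$. So the right side of (13) is at most $1+(\frac37-\frac85+\frac98)x<1$.

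For $p=2$ and $k\ge4$, it is at most $\frac23+\frac9{32}<1$.

It remains to treat $p=2$ and $k=3$, where $|G:Z|\le63$. For $\ell=1,2,3,4$, the product $|G:P|\,\nu(P)$ is at most $31\cdot1$, $15\cdot3$, $7\cdot7$ and $3\cdot15$, respectively. So $\nu_1\le49$.

A subgroup counted by $\nu_2$ has $|A:Z|\ge3\cdot2^{d-1}$ and $I\ge2$. Thus $d\le4$, and $I\le21,10,5,2$ for $d=1,2,3,4$, respectively. In each case Lemma 13 gives $w_G(A)<85$, the largest bound being $\frac83\cdot10^{3/2}$. Hence $\nu(G)\le49+84<135=S_3$. This completes the proof of Theorem 5. ∎

## References

[ACMM23] V. Arvind, P. J. Cameron, X. Ma and N. V. Maslova. Aspects of the commuting graph. arXiv:2305.07301.

[BCGQS19] X. Bei, S. Chen, J. Guan, Y. Qiao and X. Sun. From independent sets and vertex colorings to isotropic spaces and isotropic decompositions. arXiv:1904.03950.

[Beh46] F. A. Behrend. On sets of integers which contain no three terms in arithmetical progression. *Proc. Nat. Acad. Sci. USA* 32, 1946.

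[Ben65] V. E. Beneš. *Mathematical Theory of Connecting Networks and Telephone Traffic.* Academic Press, 1965.

[Fla62] H. Flanders. On spaces of linear transformations with bounded rank. *J. London Math. Soc.* 37, 1962.

[FLPS16] F. V. Fomin, D. Lokshtanov, F. Panolan and S. Saurabh. Efficient computation of representative families with applications in parameterized and exact algorithms. *J. ACM* 63, 2016.

[IPZ01] R. Impagliazzo, R. Paturi and F. Zane. Which problems have strongly exponential complexity? *J. Comput. System Sci.* 63, 2001.

[IY22] I. M. Isaacs and L. Yanovski. Counting maximal abelian subgroups of $p$-groups. *Arch. Math.* 119, 2022.

[Knu75] D. E. Knuth. Estimating the efficiency of backtrack programs. *Math. Comp.* 29, 1975.

[Law76] E. L. Lawler. A note on the complexity of the chromatic number problem. *Inform. Process. Lett.* 5, 1976.

[Lov77] L. Lovász. Flats in matroids and geometric graphs. In *Combinatorial Surveys*, Academic Press, 1977.

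[Lov79] L. Lovász. On determinants, matchings, and random algorithms. In *FCT*, 1979.

[McK98] B. D. McKay. Isomorph-free exhaustive generation. *J. Algorithms* 26, 1998.

[MM65] J. W. Moon and L. Moser. On cliques in graphs. *Israel J. Math.* 3, 1965.

[Ope26] OpenAI. Hilbert's tenth problem over the rational numbers. Preprint, github.com/openai/math, September 2026.

[Sch76] R. Scharlau. Paare alternierender Formen. *Math. Z.* 147, 1976.

[Ser03] Á. Seress. *Permutation Group Algorithms.* Cambridge University Press, 2003.

[Str87] V. Strassen. Relative bilinear complexity and matrix multiplication. *J. Reine Angew. Math.* 375/376, 1987.

[Wak68] A. Waksman. A permutation network. *J. ACM* 15, 1968.

[Woo11] D. R. Wood. On the number of maximal independent sets in a graph. *Discrete Math. Theor. Comput. Sci.* 13, 2011.
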